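\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Hs}{\widetilde H^s(\Omega)}
\newcommand{\Ds}{(-\Delta)^s}

\title[Runge approximation for nonlocal wave equations]{A direct proof of the
optimal Runge approximation for nonlocal wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, wave equations, Runge approximation, inverse problems.}
\subjclass[2020]{Primary 35R30; secondary 35R11, 35L05.}

\begin{document}

\begin{abstract}
Lin, Tyni and Zimmermann proved that linear nonlocal wave equations have the
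Runge approximation property in $L^2(0,T;\widetilde H^s(\Omega))$. We give a
short, self-contained proof of their theorem. It rests on the basic energy
estimate and the Weierstrass approximation theorem, and it needs no duality
argument, adjoint equation, very weak solution or unique continuation theorem.
The same argument gives approximation in the energy norm and applies to
semilinear equations. As a consequence, the exterior Dirichlet-to-Neumann map
determines the nonlinearity without any homogeneity assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Runge approximation has been a basic tool for nonlocal inverse problems since
Ghosh, Salo and Uhlmann \cite{GSU20} solved the \emph{Calder\'on problem} for the
fractional Schr\"odinger equation $(\Ds+q)u=0$ in a bounded domain
$\Omega\subset\R^n$. They showed that solutions whose exterior values are
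supported in a fixed open subset of $\Omega_e=\R^n\setminus\overline\Omega$ are
dense in $L^2(\Omega)$. R\"uland and Salo \cite{RS20} improved this to density in
$\Hs$. Both proofs use the Hahn--Banach theorem to pass to an adjoint equation,
and then apply the \emph{unique continuation principle (UCP)} for $\Ds$.

For wave equations, this scheme gives density in the space-time $L^2$ norm
\cite{KLW22,LTZ24a}. Density in $L^2(0,T;\Hs)$ is harder to reach in this way,
because the adjoint equation then has a source in $L^2(0,T;H^{-s}(\Omega))$ and
need not have a solution of finite energy. Lin, Tyni and Zimmermann \cite{LTZ24b}
overcame this by developing a theory of very weak solutions. In this article we
show that the adjoint equation can be avoided altogether.

\subsection{The mathematical model and main results}

Throughout, $\Omega\subset\R^n$ is a bounded open set, $s>0$ is not an integer,
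$T>0$, and $A_T=A\times(0,T)$ for $A\subset\R^n$. All functions are real valued.
We consider the \emph{nonlocal wave equation (NWEQ)}
\begin{equation}\label{eq:main}
\begin{cases}
\p_t^2u+\Ds u+f(x,u)=0&\text{in }\Omega_T,\\
u=\varphi&\text{in }(\Omega_e)_T,\\
u(0)=\p_tu(0)=0&\text{in }\Omega,
\end{cases}
\end{equation}
with $\varphi\in C_c^\infty((\Omega_e)_T)$. We write $u_\varphi$ for the solution
and look for $u_\varphi-\varphi$ in the \emph{energy space}
\[
X=\big\{z\in C([0,T];\Hs)\cap C^1([0,T];L^2(\Omega))\,;\,z(0)=\p_tz(0)=0\big\}.
\]
The \emph{Runge set} of an open set $W\subset\Omega_e$ is
\[
\mathscr R_W=\{u_\varphi-\varphi\,;\,\varphi\in C_c^\infty(W_T)\}\subset X.
\]
In the linear case $f(x,u)=q(x)u$ we assume that
\begin{equation}\label{eq:q}
q\in L^p(\Omega),\qquad \max\{2,n/s\}\le p\le\infty.
\end{equation}
This includes all potentials considered in \cite{LTZ24b}, where
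\begin{equation}\label{eq:p}
p\ge n/s\ \text{ if }2s<n,\qquad p>2\ \text{ if }2s=n,\qquad p\ge2\ \text{ if }2s>n.
\end{equation}

\begin{theorem}[Optimal Runge approximation]\label{thm:runge}
Let $W\subset\Omega_e$ be a nonempty open set and let $f(x,u)=q(x)u$, where $q$
satisfies \eqref{eq:q}. Then $\mathscr R_W$ is dense in $L^2(0,T;\Hs)$. It is also
dense in $X$.
\end{theorem}

For Lipschitz domains and $p$ as in \eqref{eq:p}, the first assertion is the main
theorem of \cite{LTZ24b}, namely Theorem~1.2 there. Our proof goes as follows. The
function $u_\varphi-\varphi$ solves the wave equation in $\Omega_T$ with source
$-\Ds\varphi$, and \emph{these sources are dense in $L^2(\Omega_T)$}. A smooth
target $v$ solves the same equation with some source $G\in L^2(\Omega_T)$. We
choose $\varphi$ so that $-\Ds\varphi$ is close to $G$. By the energy estimate,
$u_\varphi-\varphi$ is then close to $v$.

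The results of \cite{LTZ24b} on inverse problems follow as well. They concern the
\emph{Dirichlet-to-Neumann (DN) map} of \eqref{eq:main},
\[
\langle\Lambda_f\varphi,\psi\rangle
=\int_{\R^n_T}(-\Delta)^{s/2}u_\varphi\,(-\Delta)^{s/2}\psi\,dx\,dt,
\qquad\varphi,\psi\in C_c^\infty((\Omega_e)_T).
\]
Fix nonempty open sets $W_1,W_2\subset\Omega_e$. We say that $f^{(1)}$ and
$f^{(2)}$ have \emph{the same partial DN data} if
\begin{equation}\label{eq:DN}
\langle\Lambda_{f^{(1)}}\varphi,\psi\rangle=\langle\Lambda_{f^{(2)}}\varphi,\psi\rangle
\quad\text{for all }\varphi\in C_c^\infty((W_1)_T),\ \psi\in C_c^\infty((W_2)_T).
\end{equation}

\begin{theorem}[Recovery of potentials, cf.\ {\cite[Theorem~1.3]{LTZ24b}}]
\label{thm:potential}
Let $q_1,q_2$ satisfy \eqref{eq:q}. If $f^{(1)}=q_1u$ and $f^{(2)}=q_2u$ have the
same partial DN data, then $q_1=q_2$ a.e.\ in $\Omega$.
\end{theorem}

The proof of Theorem~\ref{thm:runge} makes little use of linearity, and so we can
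treat the following class of nonlinearities.

\begin{definition}\label{def:adm}
A Carath\'eodory function $f\colon\Omega\times\R\to\R$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item\label{adm:lip} $z\mapsto f(\cdot,z)$ maps $\Hs$ to $L^2(\Omega)$ and is
Lipschitz on bounded sets;
\item\label{adm:wp} for each $\varphi\in C_c^\infty((\Omega_e)_T)$, problem
\eqref{eq:main} has a unique solution $u_\varphi\in\varphi+X$.
\end{enumerate}
\end{definition}

\begin{theorem}[Nonlinear Runge approximation and recovery]\label{thm:nonlinear}
\leavevmode
\begin{enumerate}[(i)]
\item\label{nl:runge} If $f$ is admissible and $W\subset\Omega_e$ is nonempty and
open, then $\mathscr R_W$ is dense in $X$.
\item\label{nl:unique} If $f^{(1)},f^{(2)}$ are admissible and have the same
partial DN data, then $f^{(1)}(x,\tau)=f^{(2)}(x,\tau)$ for a.e.\ $x\in\Omega$ and
all $\tau\in\R$.
\end{enumerate}
\end{theorem}

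Part \ref{nl:unique} contains the theorem on polyhomogeneous nonlinearities
\cite[Theorem~1.5]{LTZ24b}, as we check in Section~\ref{sec:poly}.

\subsection{Comparison to earlier work}

The proof in \cite{LTZ24b} constructs very weak solutions by an eigenfunction
expansion, adds the potential by a fixed point argument, shows that these
solutions are distributional solutions, and then applies the Hahn--Banach theorem
and the UCP. Zimmermann extended this method to damped equations \cite{Zim26a} and
to weakly viscous equations \cite{Zim26c}. The latter article also approximates
the velocity, by means of a transposition theory for still rougher sources. Every
earlier proof of this type of result that we know of passes through the adjoint
equation. Here all of these steps are replaced by Lemmas~\ref{lem:energy}
and~\ref{lem:dense}, both of which we prove in full.

Neither lemma is new. The first is the classical energy estimate
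\cite[Chapter~3, Section~8]{LM72}. The second says that $\Ds$, acting between two
disjoint sets, has dense range. A statement of this kind is deduced from the UCP
in \cite[Section~2]{GRSU20}. Our proof of it is a direct form of an argument of
Ilmavirta and M\"onkk\"onen \cite[Lemma~2.2]{IM20}, who differentiate the Riesz
kernel to generate polynomials in $x/|x|^2$. The use of the Kelvin transform in
this context goes back to M.~Riesz \cite{Rie38}. Approximating the force that a
desired trajectory requires is a familiar device in control theory; compare the
range condition in \cite{Nai87}. The contribution of this article is to observe
that these ingredients suffice for Theorems~\ref{thm:runge}
and~\ref{thm:nonlinear}.

For the inverse problems, we first show that equal data force equal solutions, as
is done in \cite{Zim24,LTZ24b,Zim26b}. The proof of Theorem~\ref{thm:potential}
then ends as in \cite{Zim26b}.

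\subsection{Organization of the paper}

Section~\ref{sec:pre} fixes the notation and the notion of solution.
Section~\ref{sec:lemmas} contains the two lemmas. Theorem~\ref{thm:runge} is proved
in Section~\ref{sec:runge}, and a reader interested only in that theorem can stop
there. The rest of Section~\ref{sec:linear} treats Theorem~\ref{thm:potential},
and Section~\ref{sec:nonlinear} treats Theorem~\ref{thm:nonlinear}.

\section{Preliminaries}\label{sec:pre}

The operator $\Ds$ is the Fourier multiplier with symbol $|\xi|^{2s}$. We use the
norm
\[
\|z\|_{H^s}^2=\|z\|_{L^2(\R^n)}^2+\|(-\Delta)^{s/2}z\|_{L^2(\R^n)}^2,
\]
and $\Hs$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Elements of
$L^2(\Omega)$ are extended by zero, and $(\cdot,\cdot)$ and $\|\cdot\|$ denote the
inner product and norm of $L^2(\Omega)$. The norm of $X$ is given by
$\|z\|_X^2=\sup_{t}\big(\|z(t)\|_{H^s}^2+\|\p_tz(t)\|^2\big)$.

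For $\psi\in C_c^\infty(\R^n)$ we have
\begin{equation}\label{eq:kernel}
\Ds\psi(x)=c\int_{\R^n}\frac{\psi(y)}{|x-y|^{n+2s}}\,dy
\quad\text{for }x\notin\operatorname{supp}\psi,\qquad c=c(n,s)\ne0.
\end{equation}
If $0<s<1$, this is the singular integral formula for $\Ds$
\cite[Section~3]{DPV12}. For $s>1$ it follows by repeatedly applying $-\Delta$,
because
\begin{equation}\label{eq:laplace}
\Delta|x|^{-b}=b(b+2-n)|x|^{-b-2}\quad(x\neq0),
\qquad b(b+2-n)\ne0\ \text{ for }b>n.
\end{equation}

For $q$ as in \eqref{eq:q} and $z,w\in\Hs$, put
\[
B_q(z,w)=\int_{\R^n}(-\Delta)^{s/2}z\,(-\Delta)^{s/2}w\,dx+\int_\Omega qzw\,dx.
\]
Define $m\in[2,4]$ by $\frac1m=\frac12-\frac1{2p}$. Since
$\frac1m\ge\frac12-\frac{s}{2n}$, Sobolev's embedding gives
$H^{s/2}(\R^n)\hookrightarrow L^m(\R^n)$. By H\"older's inequality and
interpolation,
\[
\int_\Omega|q|z^2\,dx\le\|q\|_{L^p}\|z\|_{L^m}^2\le C\|z\|_{H^{s/2}}^2
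\le C\|z\|\,\|z\|_{H^s}.
\]
Hence $B_q$ is a bounded symmetric form on $\Hs$, and for some $\lambda>0$
\begin{equation}\label{eq:garding}
B_q(z,z)+\lambda\|z\|^2\ge\tfrac12\|z\|_{H^s}^2\qquad\text{for all }z\in\Hs.
\end{equation}

Let $L_q=\p_t^2+\Ds+q$ and $G\in L^2(\Omega_T)$. We say that $z\in X$ \emph{solves}
$L_qz=G$ if
\begin{equation}\label{eq:weak}
(\p_tz(t),w)+\int_0^tB_q(z(\tau),w)\,d\tau=\int_0^t(G(\tau),w)\,d\tau
\end{equation}
for all $w\in\Hs$ and $t\in[0,T]$. This is the usual weak formulation, integrated
in time. For a bounded symmetric form satisfying \eqref{eq:garding}, such a
solution exists for every $G\in L^2(\Omega_T)$ and is unique
\cite[Chapter~3, Theorems~8.1 and~8.2]{LM72}. We need this classical fact only to
know that the functions $u_\varphi$ in Theorem~\ref{thm:runge} exist.

Finally, $\varphi\in C_c^\infty((\Omega_e)_T)$ vanishes in $\Omega_T$. So in the
linear case, \eqref{eq:main} says that $z_\varphi:=u_\varphi-\varphi\in X$ solves
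\begin{equation}\label{eq:z}
L_qz_\varphi=-\Ds\varphi\big|_{\Omega_T}.
\end{equation}
For admissible $f$, it says that
$L_0z_\varphi=-\Ds\varphi|_{\Omega_T}-f(\cdot,z_\varphi)$.

\section{Energy estimate and density of exterior sources}\label{sec:lemmas}

\subsection{The energy estimate}

\begin{lemma}\label{lem:energy}
Let $q$ satisfy \eqref{eq:q}. There is $C_0>0$ such that, whenever $z\in X$ solves
$L_qz=G$ with $G\in L^2(\Omega_T)$,
\[
\|z(t)\|_{H^s}^2+\|\p_tz(t)\|^2\le C_0\int_0^t\|G(\tau)\|^2\,d\tau
\qquad\text{for }0\le t\le T.
\]
\end{lemma}

\begin{proof}
Extend $z$ and $G$ by zero to $t<0$, so that \eqref{eq:weak} holds for all
$t\le T$. For $h>0$ consider the time averages
\begin{equation}\label{eq:average}
z_h(t)=\frac1h\int_{t-h}^tz(\tau)\,d\tau,\qquad
G_h(t)=\frac1h\int_{t-h}^tG(\tau)\,d\tau.
\end{equation}
Then $z_h\in C^1([0,T];\Hs)\cap C^2([0,T];L^2(\Omega))$ and
$z_h(0)=\p_tz_h(0)=0$. Subtracting \eqref{eq:weak} at time $t-h$ from
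\eqref{eq:weak} at time $t$ gives
\[
(\p_t^2z_h(t),w)+B_q(z_h(t),w)=(G_h(t),w).
\]
Take $w=\p_tz_h(t)$ and put $E=\|\p_tz_h\|^2+B_q(z_h,z_h)+\lambda\|z_h\|^2$. By
\eqref{eq:garding},
\[
E'=2(G_h+\lambda z_h,\p_tz_h)\le\|G_h\|^2+CE,\qquad E(0)=0,
\]
with $C$ independent of $h$. Gronwall's inequality yields
\[
E(t)\le e^{CT}\int_0^t\|G_h\|^2\,d\tau\le e^{CT}\int_0^t\|G\|^2\,d\tau.
\]
As $h\to0$ we have $z_h(t)\to z(t)$ in $\Hs$ and
$\p_tz_h(t)=(\p_tz)_h(t)\to\p_tz(t)$ in $L^2(\Omega)$. The claim now follows from
\eqref{eq:garding}.
\end{proof}

\subsection{Density of exterior sources}

\begin{lemma}\label{lem:dense}
Let $W\subset\Omega_e$ be nonempty and open. Then the functions
$\Ds\varphi|_{\Omega_T}$ with $\varphi\in C_c^\infty(W_T)$ are dense in
$L^2(\Omega_T)$.
\end{lemma}

\begin{proof}
Products $\eta(t)g(x)$ with $\eta\in C_c^\infty((0,T))$ and
$g\in C(\overline\Omega)$ span a dense subspace of $L^2(\Omega_T)$. So it is enough
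to show that the closure $\mathcal M$ of
$\{\Ds\psi|_{\overline\Omega}\,;\,\psi\in C_c^\infty(W)\}$ in $C(\overline\Omega)$
is all of $C(\overline\Omega)$.

After a translation we have $0\in W$, and thus $0\notin\overline\Omega$. Put
$\gamma=n+2s$, and let $\mathcal D$ be the linear span of $|x|^{-\gamma}$ and all
its partial derivatives on $\R^n\setminus\{0\}$. If $\rho_\eps$ is a standard
mollifier, then $\p^\beta\rho_\eps\in C_c^\infty(W)$ for small $\eps$, and
\eqref{eq:kernel} gives
\[
\Ds\p^\beta\rho_\eps=c\,\rho_\eps*\p^\beta|x|^{-\gamma}\longrightarrow
c\,\p^\beta|x|^{-\gamma}\quad\text{uniformly on }\overline\Omega
\text{ as }\eps\to0.
\]
Hence $\mathcal D|_{\overline\Omega}\subset\mathcal M$.

Next we show, by induction on $|\alpha|$, that
\begin{equation}\label{eq:monomials}
x^\alpha|x|^{-\gamma-2k}\in\mathcal D\qquad\text{for all integers }k\ge|\alpha|.
\end{equation}
For $\alpha=0$ this follows from \eqref{eq:laplace}. The step from $\alpha$ to
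$\alpha+e_j$ follows from the identity
\[
b\,x^{\alpha+e_j}|x|^{-b-2}=\alpha_j\,x^{\alpha-e_j}|x|^{-b}
-\p_j\big(x^\alpha|x|^{-b}\big),\qquad b=\gamma+2k,\quad k\ge|\alpha|,
\]
whose right-hand side lies in $\mathcal D$ by the induction hypothesis.

Taking $k=|\alpha|$ in \eqref{eq:monomials}, we see that $\mathcal M$ contains
$|x|^{-\gamma}P(x/|x|^2)$ for every polynomial $P$. The map $x\mapsto x/|x|^2$ is a
homeomorphism of $\overline\Omega$ onto a compact set, and $|x|^{-\gamma}$ is
continuous and positive on $\overline\Omega$. By the Weierstrass approximation
theorem, $\mathcal M=C(\overline\Omega)$.
\end{proof}

\section{Runge approximation and inverse problem for linear NWEQs}\label{sec:linear}

\subsection{Runge approximation}\label{sec:runge}

Let $\mathcal T\subset X$ be the span of the products $\eta(t)\Phi(x)$, where
$\Phi\in C_c^\infty(\Omega)$, $\eta\in C^2([0,T])$ and $\eta(0)=\eta'(0)=0$.

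\begin{proof}[Proof of Theorem~\ref{thm:runge}]
Let $v\in\mathcal T$ and $\eps>0$. Since $v$ is bounded and $q\in L^2(\Omega)$, we
have
\[
G:=\big(\p_t^2v+\Ds v+qv\big)\big|_{\Omega_T}\in L^2(\Omega_T).
\]
By Lemma~\ref{lem:dense} there is $\varphi\in C_c^\infty(W_T)$ with
$\|\Ds\varphi+G\|_{L^2(\Omega_T)}\le\eps$. By \eqref{eq:z}, the difference
$z_\varphi-v\in X$ solves $L_q(z_\varphi-v)=-\Ds\varphi-G$. Hence
Lemma~\ref{lem:energy} gives
\[
\|z_\varphi-v\|_X\le C_0^{1/2}\eps.
\]
Since $X$ embeds continuously in $L^2(0,T;\Hs)$ and $\mathcal T$ is dense in the
latter space, the first assertion is proved.

For the second assertion it remains to see that $\mathcal T$ is dense in $X$.
Applying the average \eqref{eq:average} twice and letting $h\to0$ shows that
$X\cap C^2([0,T];\Hs)$ is dense in $X$. For $v$ in this subspace, approximate
$\p_t^2v$ in $C([0,T];\Hs)$ by continuous piecewise linear functions of $t$ with
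values in $C_c^\infty(\Omega)$. Integrating these twice from $t=0$ gives elements
of $\mathcal T$ that converge to $v$ in $X$.
\end{proof}

\subsection{DN maps and the proof of Theorem~\ref{thm:potential}}

\begin{lemma}\label{lem:same}
Suppose that each of $f^{(1)},f^{(2)}$ is either admissible or of the form $qu$
with $q$ as in \eqref{eq:q}, and that \eqref{eq:DN} holds. Then for every
$\varphi\in C_c^\infty((W_1)_T)$ the two equations have the same solution
$u_\varphi=\varphi+z_\varphi$, and
\[
f^{(1)}(\cdot,z_\varphi(t))=f^{(2)}(\cdot,z_\varphi(t))\quad\text{a.e.\ in }\Omega,
\text{ for every }t\in[0,T].
\]
\end{lemma}

\begin{proof}
The difference $d$ of the two solutions lies in $X$. By \eqref{eq:DN} and
Plancherel's theorem, $\int_{\Omega_T}d\,\Ds\psi\,dx\,dt=0$ for all
$\psi\in C_c^\infty((W_2)_T)$. So $d=0$ by Lemma~\ref{lem:dense}. Subtracting the
two equations shows that $f^{(1)}(\cdot,z_\varphi)-f^{(2)}(\cdot,z_\varphi)$
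vanishes as a distribution in $\Omega_T$. This function belongs to
$C([0,T];L^1(\Omega))$, so it vanishes for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
By Lemma~\ref{lem:same}, $(q_1-q_2)z=0$ for all $z\in\mathscr R_{W_1}$. By
Theorem~\ref{thm:runge}, some sequence of such $z$ converges to $1$ in
$L^2(\Omega_T)$. Since $q_1-q_2\in L^2(\Omega)$, we may pass to the limit in
$L^1(\Omega_T)$ and obtain $q_1=q_2$.
\end{proof}

\section{Runge approximation and inverse problem for nonlinear NWEQs}
\label{sec:nonlinear}

\subsection{Proof of Theorem~\ref{thm:nonlinear}}

\begin{proof}[Proof of \ref{nl:runge}]
It suffices to approximate a given $v\in\mathcal T$. Put
$G=L_0v|_{\Omega_T}+f(\cdot,v)\in L^2(\Omega_T)$. For $\eps>0$,
Lemma~\ref{lem:dense} provides $\varphi\in C_c^\infty(W_T)$ with
$\|\Ds\varphi+G\|_{L^2(\Omega_T)}\le\eps$. Then $y=z_\varphi-v\in X$ solves
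\[
L_0y=-(\Ds\varphi+G)+f(\cdot,v)-f(\cdot,v+y).
\]
Let $M$ be a Lipschitz constant of $z\mapsto f(\cdot,z)$ on the closed ball of
radius $\|v\|_X+1$ about the origin of $\Hs$. It does not depend on $\eps$. Put
$N(t)=\|y(t)\|_{H^s}^2+\|\p_ty(t)\|^2$, and let $T_*\le T$ be maximal such that
$N\le1$ on $[0,T_*]$. Lemma~\ref{lem:energy} with $q=0$ gives
\[
N(t)\le2C_0\eps^2+2C_0M^2\int_0^tN(\tau)\,d\tau\qquad\text{for }0\le t\le T_*.
\]
By Gronwall's inequality, $N\le2C_0e^{2C_0M^2T}\eps^2$ on $[0,T_*]$. For small
$\eps$ this bound is less than $1$, and then $T_*=T$ because $N$ is continuous.
Thus $\|z_\varphi-v\|_X=O(\eps)$.
\end{proof}

\begin{proof}[Proof of \ref{nl:unique}]
Let $\Phi\in C_c^\infty(\Omega)$. Applying \ref{nl:runge} to the target
$(t/T)^2\Phi(x)$, we find $\varphi_k\in C_c^\infty((W_1)_T)$ with
$z_{\varphi_k}(T)\to\Phi$ in $\Hs$. Lemma~\ref{lem:same} and
Definition~\ref{def:adm}\,\ref{adm:lip} give
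$f^{(1)}(\cdot,\Phi)=f^{(2)}(\cdot,\Phi)$ a.e.\ in $\Omega$. We may take $\Phi$
equal to any rational number $\tau$ on any compact subset of $\Omega$. So, outside
a single null set of points $x$, we have $f^{(1)}(x,\tau)=f^{(2)}(x,\tau)$ for all
rational $\tau$. Continuity in $\tau$ completes the proof.
\end{proof}

\subsection{Polyhomogeneous nonlinearities}\label{sec:poly}

In \cite[Theorem~1.5]{LTZ24b}, the domain is Lipschitz and $f^{(1)},f^{(2)}$ are
\emph{weak nonlinearities}. This means that $f$ and $\p_\tau f$ are
Carath\'eodory functions, that $f(\cdot,0)\in L^2(\Omega)$, that
$\int_0^\tau f(x,\rho)\,d\rho$ is bounded below, and that
\[
|\p_\tau f(x,\tau)|\le C\big(a(x)+|\tau|^r\big).
\]
Here $a\in L^p(\Omega)$ with $p$ as in \eqref{eq:p}, $r\ge0$, and
$r\le2s/(n-2s)$ if $2s<n$.

Such functions are admissible. Indeed, the mean value theorem and H\"older's
inequality give
\[
\|f(\cdot,z)-f(\cdot,w)\|\le C\|a\|_{L^p}\|z-w\|_{L^{2p/(p-2)}}
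+C\big(\|z\|_{L^{2r+2}}^r+\|w\|_{L^{2r+2}}^r\big)\|z-w\|_{L^{2r+2}},
\]
and the conditions on $p$ and $r$ ensure that $\Hs$ embeds in both
$L^{2p/(p-2)}(\Omega)$ and $L^{2r+2}(\Omega)$. This proves
Definition~\ref{def:adm}\,\ref{adm:lip}. Condition \ref{adm:wp} is the
well-posedness theorem \cite[Theorem~3.6]{LTZ24a}, which is already needed to
define the DN maps in \cite{LTZ24b}.

Theorem~\ref{thm:nonlinear} therefore gives $f^{(1)}=f^{(2)}$, which is the
conclusion of \cite[Theorem~1.5\,(i)]{LTZ24b}. In part (ii) of that theorem, each
nonlinearity has an expansion into terms $f_k$ that are homogeneous of degree
$r_k+1$ in $\tau$, where $r_1<r_2<\dots$ and
$f-\sum_{\ell\le k}f_\ell=O(|\tau|^{r_{k+1}+1})$ as $\tau\to0$. The conclusion
there is that $f_k^{(1)}=f_k^{(2)}$ for all $k$. This follows from
$f^{(1)}=f^{(2)}$ by induction on $k$, since
\[
f_k(x,\tau)=\lim_{\eps\downarrow0}\eps^{-r_k-1}
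\Big(f(x,\eps\tau)-\sum_{\ell<k}f_\ell(x,\eps\tau)\Big).
\]

\begin{remark}
The argument in \cite{LTZ24b} uses exterior data of small amplitude, and in the
asymptotic case it recovers only the terms $f_k$. Ours recovers $f$ itself, but it
uses \eqref{eq:DN} for data of all sizes, as the hypothesis of that theorem allows.
\end{remark}

\end{document}
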